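\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Study of the Hawking-Page transition and thermal fluctuations of a rotating four-charge gauged supergravity black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the grand canonical phase diagram of the rotating black holes of four-dimensional $U(1)^4$ gauged supergravity with four independent charges. The angular velocity $\Omega$ and the potentials $\Phi_i$ take arbitrary values below their supersymmetric ones. First, we express the Hawking temperature, the entropy and the Gibbs free energy in variables adapted to the potentials. We then prove that there is a single temperature $T_{HP}(\Omega,\Phi_i)$ below which thermal anti-de Sitter space dominates and above which exactly one black hole has negative free energy. This black hole is stable under all thermal fluctuations of its mass, spin and charges, and it undergoes no further transition. The surface $T=T_{HP}$ is obtained in closed parametric form. Furthermore, $T_{HP}$ vanishes on an open set of potentials. There a non-supersymmetric black hole dominates at every temperature, with an entropy linear in $T$ as $T\to0$. For potentials $(\varphi,\varphi,\varphi,-\varphi)$ this happens exactly when $2\varphi^2\geq1+\sqrt{1-\Omega^2}$. It never happens for static, pairwise equal or two-charge black holes.
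\end{abstract}

\maketitle

\section{Introduction}

Rotating black holes (BHs) of gauged supergravity are hard to construct, because the scalar potential breaks the symmetries that generate charged solutions from neutral ones. The static four-charge BH in anti-de Sitter (AdS) space was given by Duff and Liu \cite{DL}, and the rotating BH of the ungauged theory by Cveti\v{c} and Youm \cite{CY}. Chong, Cveti\v{c}, L\"{u} and Pope \cite{CCLP} found the rotating AdS solution with pairwise equal charges, and Chow \cite{Chow} found the one with two charges. The solution with four independent charges appeared only recently, in the papers of Ma and L\"{u} \cite{ML} and of Wu and Wu \cite{WW}, who also verified its first law. Dyonic extensions have followed \cite{WZ,ML8}.

Hawking showed that a BH radiates at a temperature fixed by its surface gravity \cite{H}, and the same temperature governs the semi-classical tunneling rate \cite{PW}. Ali, Asgher and Sahoo \cite{AAS} raised the question of the temperature and stability of a rotating four-charge BH before the exact solution was available. They worked with a metric produced by the Newman-Janis technique \cite{NJ}, and their corrected temperature depends on the polar angle and on an undetermined parameter. From plots of the corrected thermodynamic quantities at selected parameter values, they concluded that the BH is stable.

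A BH in AdS space must be stable against small thermal fluctuations, and it must also compete with thermal AdS space. Hawking and Page \cite{HP} discovered the resulting transition, which Witten \cite{Wit} identified with deconfinement. Chamblin et al. \cite{CEJM} studied it for the Reissner-Nordstr\"{o}m-AdS BH, and Caldarelli, Cognola and Klemm \cite{CCK} for the Kerr-Newman-AdS BH. Cveti\v{c} and Gubser \cite{CG} analyzed static R-charged BHs, and Gubser and Mitra \cite{GM} showed that fluctuations of charge differences can destabilize them. Most recently, Simovic et al. \cite{SSKM} described the fixed-charge phases of static BHs with pairwise equal charges. Ma and L\"{u} \cite{ML} list stability and phase transitions with rotation and unequal potentials as an open problem.

In this article, we solve the phase problem for the exact solution of \cite{ML,WW}. We set Newton's constant and the gauge coupling $g$ to one, so that supersymmetric BHs have $|\Omega|=|\Phi_i|=1$. We call the potentials \emph{subcritical} when
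\begin{equation}\label{sub}
|\Omega|<1,\qquad |\Phi_i|<1\quad(i=1,\dots,4).
\end{equation}
For all such potentials we prove that there is exactly one BH with non-positive Gibbs free energy at each $T>0$ with $T\geq T_{HP}$, and none below $T_{HP}$. We show that it is locally stable, compute $T_{HP}$, and give a necessary and sufficient condition for $T_{HP}=0$. To our knowledge these results are new for rotating BHs with independent charges. The solution and its first law are the only inputs taken from the literature.

In section \textbf{II} we recall the solution. Section \textbf{III} gives its temperature and free energy in the new variables. The phase diagram is derived in section \textbf{IV}, and thermal fluctuations are treated in section \textbf{V}. We discuss the results in section \textbf{VI}. Two algebraic computations are placed in the appendices.

\section{Gauged Supergravity Black Hole with Rotation Parameter}

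The solution \cite{ML,WW} depends on $\mu>0$, $|a|<1$ and four real parameters $\delta_i$. We write $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$, $\Pi_s=\prod s_i$, $\Pi_c=\prod c_i$, $r_i=r+2\mu s_i^2$ and
\begin{align}
\Delta&=r(r-2\mu),\qquad P=r_1r_2r_3r_4,\qquad L=2\mu\,[\,r\,\Pi_c-(r-2\mu)\Pi_s],\nonumber\\
K&=r_1r_2+r_3r_4-\Delta-4\mu^2(c_1c_2s_3s_4-s_1s_2c_3c_4)^2 .
\end{align}
These polynomials satisfy
\begin{equation}\label{PK}
P=\Delta K+L^2 ,
\end{equation}
because the two sides have the same three leading coefficients and agree at $r=0$ and $r=2\mu$. With $\Xi=1-a^2$ and $\Delta_\theta=1-a^2\cos^2\theta$, the metric is
\begin{align}
ds^2={}&-\frac{\Delta_\theta[\Delta_r-a^2(1+K)\sin^2\theta]}{\Xi\rho^2}\,dt^2-\frac{2a\Delta_\theta L\sin^2\theta}{\Xi\rho^2}\,dt\,d\phi\nonumber\\
&+\frac{[\Delta_r-\Delta_\theta(\Delta+a^2)]\sin^2\theta}{\Xi\rho^2}\,d\phi^2+\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big),\label{metric}
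\end{align}
where
\begin{equation}
\Delta_r=(\Delta+a^2)(1+K)+L^2,\qquad \rho^4=(\Delta+a^2\cos^2\theta)(K+a^2\cos^2\theta)+L^2 .
\end{equation}
We do not need the gauge fields and scalars. We use the duality frame in which all four charges are electric.

The horizon $r_+$ is the largest root of $\Delta_r$. Its area is real and nonzero when
\begin{equation}
\sigma\equiv-\Delta(r_+)-a^2>0 ,
\end{equation}
and this implies $0<r_+<2\mu$. By a BH we mean a solution with such a horizon. Define
\begin{equation}
q_i=2\mu s_ic_i,\qquad k_i=2\mu\Big(s_i\prod_{j\neq i}c_j-c_i\prod_{j\neq i}s_j\Big).
\end{equation}
The thermodynamic quantities, given in Eqs. (8)-(10) of \cite{ML}, are then
\begin{align}
M&=\frac{\mu}{\Xi}\Big(1+\frac12\sum s_i^2\Big),& J&=\frac{\mu a}{\Xi}(\Pi_c-\Pi_s),& Q_i&=\frac{q_i}{4\sqrt\Xi},& S&=\pi\sqrt{\frac{\sigma}{\Xi}},\nonumber\\
T&=\frac{\Delta_r'}{4\pi\sqrt{\Xi\sigma}},& \Omega&=\frac{aL}{\sigma},& \Phi_i&=\frac{q_i-a\Omega k_i}{\sqrt\Xi\,r_i},\label{thermo}
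\end{align}
with all functions evaluated at $r_+$. They obey the first law \cite{ML,WW}. For the Gibbs free energy $G=M-TS-\Omega J-\sum\Phi_iQ_i$ it reads
\begin{equation}\label{first}
dG=-S\,dT-J\,d\Omega-\sum Q_i\,d\Phi_i .
\end{equation}
Thermal AdS space has $G=0$ at this order, so a BH dominates it when $G<0$.

\section{Hawking temperature}

To find the BHs with given $(T,\Omega,\Phi_i)$ from Eq. (\ref{thermo}), one has to solve six coupled equations together with a quartic for $r_+$. We now replace the parameters $(\mu,a,\delta_i)$ by variables in which the four $\Phi_i$ appear directly.

For $u>\max|\Phi_i|$ define
\begin{equation}
w_i=\sqrt{u^2-\Phi_i^2},\qquad W=\sum w_i,\qquad \omega_+=\prod\sqrt{u+w_i},\qquad \omega_-=\frac{\Phi_1\Phi_2\Phi_3\Phi_4}{\omega_+},
\end{equation}
so that $\omega_-^2=\prod(u-w_i)$. Let $\ell(z)=\ell_0+\ell_1z$ be the linear function with $\ell(\pm u)=\omega_\pm$. Its coefficients
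\begin{equation}
\ell_0=\frac{\omega_++\omega_-}{2},\qquad \ell_1=\frac{\omega_+-\omega_-}{2u}
\end{equation}
are positive. The quartic $\prod(z+w_i)-\ell(z)^2$ vanishes at $z=\pm u$, and therefore
\begin{equation}\label{quartic}
\prod(z+w_i)=\ell(z)^2-(u^2-z^2)\kappa(z),\qquad \kappa(z)=z^2+Wz+\kappa_0,
\end{equation}
with $\kappa_0=\frac12W^2-u^2-\ell_1^2+\frac12\sum\Phi_i^2$. At the roots we have $\ell(-w_i)=\Phi_i\hat k_i$ and $\kappa(-w_i)=\hat k_i^2$, where
\begin{equation}
\hat k_i=\frac{1}{2u}\Big[\frac{\omega_+\Phi_i}{u+w_i}+\frac{u+w_i}{\omega_+}\prod_{j\neq i}\Phi_j\Big].
\end{equation}

We introduce two more variables, a real number $y$ and an angle $|\psi|\leq\pi/2$. From now on $\ell$ and $\kappa$ stand for $\ell(y)$ and $\kappa(y)$, and
\begin{align}
n&=\sin\psi,& c&=\cos\psi,& Z&=2y+W,& v_i&=y+w_i,& \epsilon&=1-\Omega^2,\nonumber\\
\gamma&=u^2-y^2-1,& B&=\ell^2-\kappa,& \lambda&=n\ell_1,& h&=\tfrac12n^2Z,& \Gamma&=y+\Omega\lambda-h.
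\end{align}
For subcritical potentials, we call $(y,\psi,u)$ a \emph{state} of temperature $T$ if $u\geq1$, $\gamma\geq0$ and
\begin{equation}\label{state}
4\pi T=f_1\equiv cZ,\qquad \Omega=f_2\equiv n\ell,\qquad 1+\Omega^2=f_3\equiv u^2-y^2+n^2\kappa .
\end{equation}

In \textit{Appendix A} we prove that the BHs with subcritical potentials correspond one-to-one to the states with $c>0$. The corresponding BH has Hawking temperature
\begin{equation}\label{TH}
T=\frac{1}{4\pi}\Big(2y+\sum_i\sqrt{u^2-\Phi_i^2}\Big)\sqrt{1-\frac{\Omega^2}{\ell^2}},
\end{equation}
and its other quantities are
\begin{equation}\label{dict}
G=-\frac{\sqrt B\,\Gamma}{2\epsilon},\qquad S=\frac{\pi c\sqrt B}{\epsilon},\qquad J=\frac{\sqrt B\,(\epsilon\lambda+2\Omega\Gamma)}{2\epsilon^2},\qquad Q_i=\frac{\sqrt B\,(\Phi_i-\Omega n\hat k_i)}{4\epsilon v_i}.
\end{equation}
Thus $G\leq0$ is equivalent to $\Gamma\geq0$. The states with $c=0$ have $T=S=0$, and we keep them as limiting cases.

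Several signs are fixed on every state. Since $w_i^2-y^2=1-\Phi_i^2+\gamma>0$, we have $v_i>0$ and $Z>W/2>0$. The function $\kappa(z)$ is non-negative at $z=-\min w_i$ and increasing beyond it, so it is positive on $[y,u]$. By Eq. (\ref{quartic}), $\ell(z)$ has no zero on this interval, and $\ell(u)>0$ gives $\ell>0$. Moreover, Eqs. (\ref{quartic}) and (\ref{state}) imply
\begin{equation}\label{ids}
\gamma=n^2B=\Omega^2-n^2\kappa,\qquad \prod v_i=B(\epsilon+\gamma).
\end{equation}
Hence $B>0$ and $0\leq\gamma\leq\Omega^2$. Differentiating Eq. (\ref{quartic}) at $z=y$ gives
\begin{equation}\label{Gam}
\Gamma=y(\epsilon+\gamma)+\gamma h+\tfrac12n^2\sum_{i<j<k}v_iv_jv_k .
\end{equation}

Two consequences follow at once. First, $T=\epsilon ZS/(4\pi^2\sqrt B)$ is positive whenever $S$ is. \emph{Every extremal BH of nonzero area therefore has $|\Omega|\geq1$ or $|\Phi_i|\geq1$ for some $i$.}

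Second, the radiation can rotate rigidly with the BH. For the horizon generator $\chi=\partial_t+\Omega\partial_\phi$, the metric (\ref{metric}) gives
\begin{equation}
-\Xi\rho^2\chi^2=\Delta_r(\Delta_\theta-\Omega^2\sin^2\theta)+\Delta_\theta\sin^2\theta\,[\Omega^2(\Delta+a^2)+2a\Omega L-a^2(1+K)].
\end{equation}
By Eq. (\ref{Nhat}) below, the square bracket equals $\Xi n^2[\sqrt B\,Z(r-r_+)+\kappa\,(r-r_+)^2]$, which is non-negative for $r\geq r_+$. Also, $\rho^4$ increases with $r$ from the positive value $\sigma(\Delta_\theta-\Omega^2\sin^2\theta)+a^2\Delta_\theta\sin^2\theta$ on the horizon. So $\chi$ is timelike everywhere outside the horizon. This is the property that Hawking and Reall \cite{HR} used to exclude superradiance of neutral fields on Kerr-AdS. Its supersymmetric limit is given in \cite{WW}.

\section{Phase analysis}

In this section, we count the states with $\Gamma\geq0$. The main step is to show that Eqs. (\ref{state}) are non-degenerate at every such state, including those with $c=0$.

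\textit{The Jacobian.} We keep $\Phi_i$ fixed and use a dot for the derivative with respect to $u^2/2$. With $H=\sum1/w_i$ we have $\dot W=H$ and $\dot\omega_\pm=\pm H\omega_\pm/(2u)$. It follows that
\begin{equation}
\dot\ell_0=\frac{H\ell_1}{2},\qquad m\equiv\dot\ell_1=\frac{H\ell_0-2\ell_1}{2u^2},\qquad \dot\kappa_0=WH-2-2\ell_1m .
\end{equation}
Let $p=\prod w_i$. The two lowest coefficients of Eq. (\ref{quartic}) give
\begin{equation}\label{pHm}
p=\ell_0^2-u^2\kappa_0,\qquad pH=2\ell_0\ell_1-u^2W,\qquad pm=\ell_1\kappa_0-\tfrac12W\ell_0 .
\end{equation}

The quantity $m$ is positive. To see this, put $t_i^2=(u-w_i)/(u+w_i)$ and order the indices so that $0\leq t_1\leq\dots\leq t_4<1$. Then $q\equiv|\omega_-|/\omega_+=\prod t_i\leq t_3^2$. For $i=3,4$ we get $u/w_i=(1+t_i^2)/(1-t_i^2)\geq(1+q)/(1-q)$. Hence $uH>2(1+q)/(1-q)\geq2u\ell_1/\ell_0$.

In the Jacobian matrix of $(f_1,f_2,f_3)$, we subtract $H/2$ times the $y$ column from the $u^2/2$ column. The result is
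\begin{equation}\label{Jac}
\frac{\partial(f_1,f_2,f_3)}{\partial(y,\psi,u^2/2)}=
\begin{vmatrix}2c&-nZ&0\\ \lambda&c\ell&nmy\\ n^2Z-2y&2nc\kappa&2E\end{vmatrix}=2U\mathcal D,\qquad \mathcal D=E-n^2my\,\frac VU ,
\end{equation}
where
\begin{align}
E&=c^2+\tfrac12H\big(y+\tfrac12n^2W\big)-n^2\ell_1m,\nonumber\\
U&=2c^2\ell+n^2\ell_1Z=2\ell_1y+2c^2\ell_0+n^2\ell_1W,\nonumber\\
V&=2c^2\kappa+Z(h-y)=Wy+2c^2\kappa_0+\tfrac12n^2W^2 .
\end{align}
We have $U>0$ on every state, and we claim that
\begin{equation}\label{key}
\Gamma\geq0\quad\Longrightarrow\quad\mathcal D>0 .
\end{equation}
For $n=0$ this is clear, because $\Gamma=y$ and $\mathcal D=1+yH/2$. By the symmetry $(\psi,\Omega)\to(-\psi,-\Omega)$ we may assume $n>0$. Then $\Omega$, $\lambda$ and $\gamma$ are positive. We study $\mathcal D$ as a function of $y$ at fixed $(u,\psi,\Phi_i)$, in three steps.

\textit{Step 1: $\mathcal D$ is convex in $y$.} The functions $E$, $U$ and $V$ are linear in $y$, and Eq. (\ref{pHm}) gives
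\begin{equation}\label{VU}
2\ell_1V-WU=4c^2pm .
\end{equation}
Therefore $\mathcal D$ is a linear function of $y$ plus $n^2c^2pm^2U_0/(\ell_1^2U)$, where $U_0>0$ is the value of $U$ at $y=0$. This is convex wherever $U>0$.

\textit{Step 2: $\mathcal D$ and $\partial_y\mathcal D$ are positive at a state with $\Gamma=0$.} Write $x=\gamma+y^2=u^2-1$, $X=c^2+\lambda^2$ and $\nu=nm$. The condition $\Gamma=0$ means $h=y+\Omega\lambda$. Together with Eq. (\ref{state}) it gives
\begin{equation}
n\ell_0=\Omega-\lambda y,\qquad \tfrac12n^2W=\Omega\lambda+c^2y,\qquad n^2\kappa_0=\Omega^2-x-2\Omega\lambda y-c^2y^2 .
\end{equation}
Substituting these into Eq. (\ref{pHm}), we obtain
\begin{align}
n^2p&=x(x+\epsilon)+2\Omega\lambda xy+y^2(X+c^2x),\nonumber\\
\tfrac12n^2pH&=-\Omega\lambda x-y(X+c^2x),\nonumber\\
n^2p\,\nu&=-\lambda x-\Omega Xy .\label{three}
\end{align}
Since $E=c^2+\frac12H(y+\Omega\lambda+c^2y)-\lambda\nu$, these relations lead to
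\begin{equation}\label{two}
n^2p\,(E-\Omega y\nu)=\gamma(c^2x+\epsilon X),\qquad n^2p\,\big(\tfrac12H-\Omega\nu\big)=-y(c^2x+\epsilon X).
\end{equation}
Next, put $Y=nU/2=\Omega X+\lambda y>0$ and $\eta=\lambda\gamma/Y>0$. Then $n^2V/2=\Omega Y-c^2\gamma$, so that
\begin{equation}
n^2m\,\frac VU=\nu\Big(\Omega-\frac{c^2\gamma}{Y}\Big),\qquad \frac{n^2p\,\nu}{Y}=-y-\eta .
\end{equation}
Because $\nu>0$, the second relation shows that $y<0$ and $\eta<|y|$. By Eq. (\ref{VU}),
\begin{equation}
\partial_y\mathcal D=\frac H2-n^2m\frac VU+\frac{c^2y\,n^2p\,\nu^2}{Y^2}.
\end{equation}
Using Eq. (\ref{two}), we arrive at
\begin{equation}
n^2p\,\mathcal D=\gamma X\Big(\epsilon+\frac{c^2\gamma\Omega}{Y}\Big),\qquad
n^2p\,\partial_y\mathcal D=|y|\epsilon X+c^2(2|y|-\eta)(\gamma+|y|\eta).
\end{equation}
Both expressions are positive.

\textit{Step 3: lowering $y$ leads to $\Gamma=0$.} We start from a state with $\Gamma>0$ and lower $y$. To maintain Eqs. (\ref{state}) we let the gauge coupling vary, defining $g$ and $\Omega_g$ by $(g\pm\Omega_g)^2=f_3\pm2f_2$ with $g\pm\Omega_g>0$. Dividing $u$, $y$, $\Phi_i$ and $\Omega_g$ by $g$ gives a solution of Eqs. (\ref{state}) again. This rescaling preserves $\mathcal D$ and the signs of $U$ and $\partial_y\mathcal D$. The rescaled value of $\Gamma$ is $\Gamma_g/g$, where $\Gamma_g=y+\lambda\Omega_g/g-h$. From $\partial_yf_2=\lambda$ and $\partial_yf_3=2(h-y)$ we find
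\begin{equation}
\partial_yg^2=-\frac{2g^2\Gamma_g}{g^2-\Omega_g^2},\qquad \partial_y(g-\Omega_g)^2=-2\Gamma_g-2\lambda\Big(1-\frac{\Omega_g}{g}\Big).
\end{equation}

As long as $\Gamma_g>0$, both $g$ and $g-\Omega_g$ grow when $y$ is lowered. The inequalities $|\Phi_i|<g$ and $\Omega_g<g$ are therefore preserved. The rescaled $\gamma$ cannot reach zero, since $\gamma(\epsilon+\gamma)=n^2\prod v_i$ and the right side would be positive there. Hence the rescaled point remains a state with subcritical potentials, and in particular $\Omega_g>0$, $U>0$ and $|y|<u$. The last bound forces the process to end at some $y_*$, and it can only end with $\Gamma_g=0$.

By Step 2, $\mathcal D$ is positive and increasing at $y_*$. By Step 1, it stays positive up to the initial value of $y$. This proves Eq. (\ref{key}).

\textit{Counting the states.} We now fix subcritical potentials. Since $0\leq\gamma<1$, the states with bounded $y$ form a compact set. It remains to examine large $|y|$, where $w_i=|y|+O(1/|y|)$.

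For $y\to-\infty$ we have $v_i=O(1/|y|)$ and $h\leq|y|+O(1/|y|)$. Equation (\ref{Gam}) then gives $\Gamma\leq-\epsilon|y|+O(1/|y|)$, so these states have $G>0$.

For $y\to+\infty$, Eq. (\ref{Gam}) gives $\Gamma>0$. Here $\ell\sim4y^2$ and $\kappa=O(y^2)$, while $\dot\ell$ and $\dot\kappa$ are bounded. The last two of Eqs. (\ref{state}) reduce to $n=\Omega/\ell$ and $\gamma=\Omega^2(1-\kappa/\ell^2)$. For large $y$ the right side is a contraction of the interval $0\leq\gamma\leq1$. These states thus form a single arc, on which $4\pi T\sim6y$. By Eq. (\ref{key}), $T$ is locally one-to-one on this arc, and hence monotonic. Consequently there is exactly one state with $\Gamma\geq0$ at each sufficiently high temperature, and the states with $\Gamma\geq0$ and bounded $T$ form a compact set.

Now take any state with $\Gamma\geq0$. By Eq. (\ref{key}) and the implicit function theorem, it continues uniquely and analytically to slightly higher $T$. The conditions $\gamma\geq0$ and $c>0$ hold on the continuation, because $\gamma=n^2B$ and $c=4\pi T/Z$. The first law (\ref{first}) gives $dG/dT=-S<0$, so the continuation has $\Gamma>0$. By compactness it extends to all higher temperatures, and by local uniqueness two different states cannot merge. Since only one state is present at high temperature, there is at most one at any temperature.

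The temperatures at which a state with $\Gamma\geq0$ exists therefore form a closed half line $[T_{HP},\infty)$. If $T_{HP}>0$, then $G=0$ at the endpoint, since otherwise the state could be continued to lower $T$. We have obtained our main result.

\medskip
\emph{For all subcritical potentials there is a number $T_{HP}(\Omega,\Phi_i)\geq0$ with the following properties. For $0<T<T_{HP}$ every BH has $G>0$. For $T>T_{HP}$ exactly one BH has $G\leq0$, and its free energy is negative and analytic in $(T,\Omega,\Phi_i)$. If $T_{HP}>0$, exactly one BH has $G=0$ at $T=T_{HP}$, and the transition is of first order with latent heat $T_{HP}S$.}
\medskip

\textit{The transition temperature.} The equation $\gamma=n^2B$ is quadratic in $y$, and $\Gamma=0$ says that it has a double root. Thus the transition occurs at
\begin{equation}\label{HP1}
y=-\frac{n^2(\ell_0\ell_1-W/2)}{1+n^2(\ell_1^2-1)},\qquad \Omega=n(\ell_0+\ell_1y),\qquad T_{HP}=\frac{\sqrt{1-n^2}}{4\pi}\,(2y+W),
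\end{equation}
where $n^2$ solves the quadratic equation
\begin{equation}\label{HP2}
n^4(\ell_0\ell_1-W/2)^2=[1+n^2(\ell_1^2-1)]\,[1-u^2+n^2(\ell_0^2-\kappa_0)].
\end{equation}
Given $|\Phi_i|<1$ and $u\geq1$, each root with $0\leq n^2<1$, $|\Omega|<1$ and $y^2\leq u^2-1$ yields the transition temperature at those potentials. Every point with $T_{HP}>0$ arises in this way.

At $\Omega=0$ the transition lies at $n=y=0$ and $u=1$. Using $\partial T_{HP}/\partial\Omega=-J/S$ and Eq. (\ref{dict}), we get
\begin{equation}
4\pi T_{HP}=\sum_i\sqrt{1-\Phi_i^2}-\frac{1-\varpi}{1+\varpi}\,\Omega^2+O(\Omega^4),\qquad \varpi=\prod_i\frac{\Phi_i}{1+\sqrt{1-\Phi_i^2}} .
\end{equation}
For equal potentials and $\Omega=0$ this is the known value $\sqrt{1-\Phi^2}/\pi$ \cite{CEJM}.

\textit{Vanishing transition temperature.} By the argument above, $T_{HP}=0$ exactly when there is a state with $c=0$ and $\Gamma\geq0$. This requires $\Omega\neq0$, and we take $\Omega>0$, so that $n=1$. The criterion becomes the existence of $u\geq1$ and $y^2\leq u^2-1$ with
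\begin{equation}\label{zero}
\Omega=\ell_0+\ell_1y,\qquad 1+\Omega^2=u^2+\kappa_0+Wy,\qquad \Gamma=\Omega\ell_1-\tfrac12W\geq0 .
\end{equation}
When $\Gamma>0$, Eq. (\ref{key}) shows that a solution persists under small changes of all five potentials. Near $T=0$, Eq. (\ref{dict}) gives
\begin{equation}\label{linear}
S=\frac{4\pi^2\sqrt B}{\epsilon Z}\,T,
\end{equation}
and the coefficient has a finite positive limit.

The last condition in Eq. (\ref{zero}) requires $2\ell_1>W$. For pairwise equal potentials $2\ell_1=W$. For $\Phi_3=\Phi_4=0$ we have $2\ell_1=2\sqrt{(u+w_1)(u+w_2)}\leq W$. So $T_{HP}>0$ for the solutions of \cite{CCLP,Chow}.

The criterion can be met, however. Take $\Phi_i=(\varphi,\varphi,\varphi,-\varphi)$ with $0<\varphi<1$, so that all $w_i$ equal $\zeta u$ with $0<\zeta<1$. Then
\begin{equation}
u^2=\frac{\varphi^2}{1-\zeta^2},\qquad W=4\zeta u,\qquad \ell_0=2\zeta u^2,\qquad \ell_1=(1+\zeta^2)u,\qquad \kappa_0=(4\zeta^2-\zeta^4)u^2 .
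\end{equation}
Eliminating $y$ from Eq. (\ref{zero}) leaves
\begin{equation}\label{slice}
2\varphi^2=\Big(\frac{1+\Omega}{1+\zeta}\Big)^2+\Big(\frac{1-\Omega}{1-\zeta}\Big)^2 .
\end{equation}
Write $\Omega=2\zeta_0/(1+\zeta_0^2)$ with $0<\zeta_0<1$. The condition $\Gamma\geq0$ is then $\zeta\leq\zeta_0$. In this range
\begin{equation}
\Big(\frac{1-\zeta}{1+\zeta}\Big)^3>\Big(\frac{1-\zeta_0}{1+\zeta_0}\Big)^4=\Big(\frac{1-\Omega}{1+\Omega}\Big)^2,
\end{equation}
so the right side of Eq. (\ref{slice}) decreases with $\zeta$, from $2(1+\Omega^2)$ to $1+\sqrt{1-\Omega^2}$. At $\zeta=\zeta_0$ one finds $\gamma=\zeta_0^4(1-\zeta_0^2)/(1+\zeta_0^2)^3>0$. As $\zeta$ is lowered, $\gamma$ cannot become negative, because $\gamma(\epsilon+\gamma)=v_1^4\geq0$. We conclude that for these potentials
\begin{equation}\label{exact}
T_{HP}=0\quad\Longleftrightarrow\quad 2\varphi^2\geq1+\sqrt{1-\Omega^2}.
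\end{equation}
A strict inequality gives $\Gamma>0$. \emph{Hence $T_{HP}$ vanishes on a non-empty open set of subcritical potentials, and there a BH dominates thermal AdS space at every temperature.}

\section{Thermal Fluctuations}

This section shows that the dominant BH is stable when its mass, spin and four charges fluctuate together. For $T>0$, this means that the Hessian of $M(S,J,Q_i)$,
\begin{equation}
\mathcal H=\frac{\partial(T,\Omega,\Phi_i)}{\partial(S,J,Q_i)},
\end{equation}
is positive definite.

In \textit{Appendix B} we prove that $(S,J,Q_i)$ are local coordinates on the space of BHs with subcritical potentials, so $\mathcal H$ is finite and continuous. When $G\leq0$, Eqs. (\ref{dict}) and (\ref{key}) show that $(S,J,Q_i)$ are in turn smooth functions of $(T,\Omega,\Phi_i)$. Therefore $\mathcal H$ is invertible, and its signature is constant along any path of BHs with $G\leq0$.

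Every such BH is joined by a path of this kind to a large Schwarzschild-AdS BH. We first raise the temperature and then scale the potentials to zero. The second part is possible at high enough $T$, because the region $T>T_{HP}$ is open and $T_{HP}$ is thus bounded on the segment of potentials. At the endpoint $\mathcal H$ is diagonal, since $M$ is even in $J$ and invariant under reversing any two charges. Its entries are
\begin{equation}
\frac{\partial T}{\partial S}=\frac{3r_+^2-1}{8\pi^2r_+^3},\qquad \frac{\partial\Omega}{\partial J}=\frac{2}{r_+^3},\qquad \frac{\partial\Phi_i}{\partial Q_i}=\frac{4}{r_+},
\end{equation}
and they are positive for large $r_+$. \emph{Hence $\mathcal H$ is positive definite for every BH with subcritical potentials and $G\leq0$.}

In particular, the specific heat is positive both at fixed charges and at fixed potentials, and the thermodynamic instability of \cite{GM} is absent from the dominant phase. The Hessian of $G$ is $-\mathcal H^{-1}$. Differentiating $G(T_{HP},\Omega,\Phi_i)=0$ twice then shows that $T_{HP}$ has a negative definite Hessian wherever it is positive.

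The Gaussian covariance matrix $\mathcal C$ of $(M,J,Q_i)$ is minus the inverse Hessian of $S(M,J,Q_i)$, so it is also finite and positive definite. The usual first-order corrected entropy \cite{DMB}, taken with all six fluctuating variables, is
\begin{equation}
\tilde S=S-\tfrac12\ln\det(2\pi\mathcal C).
\end{equation}
The saddle-point derivation of this formula presupposes stability. Our result shows that it is real and finite throughout the BH phase, including the transition itself.

\section{Discussion}

In this paper, we have determined the grand canonical phases of the rotating four-charge BH for all subcritical potentials. A change of variables reduces the equilibrium conditions to the three equations (\ref{state}), whose Jacobian is positive whenever $G\leq0$. It follows that there is at most one transition, located by Eqs. (\ref{HP1}) and (\ref{HP2}), and that the BH above it is unique and locally stable. The stability suggested in \cite{AAS} thus holds for the dominant branch of the exact solution, over the whole subcritical range and without help from correction terms.

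We also found a regime that the earlier special solutions could not show. For potentials satisfying Eq. (\ref{zero}), the thermal AdS phase is absent, although $\Omega$ and all $\Phi_i$ lie strictly below their supersymmetric values. The entropy then vanishes linearly with the temperature. A linear law is known for static dilatonic branes \cite{GR}. Here it occurs for a spherical horizon and requires rotation.

Our comparison is between thermal AdS space and the BHs of \cite{ML,WW}, at leading order in Newton's constant. It does not include dyonic solutions or solutions with charged hair, and the stability proved here is thermodynamic rather than dynamical. The horizon area in Eq. (\ref{linear}) tends to zero with $T$, so corrections to supergravity must matter at the lowest temperatures. We have not counted the subdominant BHs with $G>0$.

\section*{Appendix A}

We prove the correspondence used in section \textbf{III}. Consider the symmetric matrix
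\begin{equation}
\mathbf N(r)=\begin{pmatrix}\Delta&-L\\-L&-K\end{pmatrix},\qquad \det\mathbf N=-P .
\end{equation}
Its $r^2$ coefficient is $\mathrm{diag}(1,-1)$. At the root $r=-2\mu s_i^2$ of $P$ it equals $\mathbf e_i\mathbf e_i^T$, where $\mathbf e_i=(q_i,k_i)^T$.

We need one identity to control signs. Let $\mathbf A$ be a constant matrix and $\hat{\mathbf N}=\mathbf A\mathbf N\mathbf A^T$. Then the resultant of $\hat N_{11}$ and $\hat N_{12}$, taken as polynomials of formal degree two, is
\begin{equation}\label{res}
\mathrm{Res}(\hat N_{11},\hat N_{12})=(\det\mathbf A)^2\prod_i(\mathbf A\mathbf e_i)_1 .
\end{equation}
Indeed, $\hat N_{12}^2=(\det\mathbf A)^2P$ at the roots of $\hat N_{11}$. Hence the square of the left side is $(\det\mathbf A)^4\,\mathrm{Res}(\hat N_{11},P)$, which is the square of the right side. Both sides are polynomials in $\mathbf A$, so they agree up to a constant sign. For $\mathbf A=1$ the identity reads $L(0)L(2\mu)=\prod q_i$, which fixes the sign when all $q_i\neq0$. The remaining cases follow by continuity.

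\textit{From a BH to a state.} Let $a\neq0$. Below, $r_i$, $P$ and all primed quantities are evaluated at $r_+$. The relations $\Delta_r(r_+)=0$ and $\Omega=aL/\sigma$ are equivalent to
\begin{equation}\label{Nplus}
\mathbf N(r_+)=-\begin{pmatrix}a^2+\sigma&\Omega\sigma/a\\ \Omega\sigma/a&\Omega^2\sigma/a^2-1\end{pmatrix},
\end{equation}
and so $P=a^2+\epsilon\sigma$. We choose
\begin{equation}
\mathbf A=\frac1{\sqrt\Xi}\begin{pmatrix}1&-a\Omega\\ \Omega&-a\end{pmatrix},\qquad \gamma=\frac{\epsilon a^2}{\Xi},\qquad B=\frac{\epsilon P}{\Xi},\qquad v_i=\frac{\sqrt B}{r_i}.
\end{equation}
Then $(\mathbf A\mathbf e_i)_1=r_i\Phi_i$, and direct multiplication gives
\begin{equation}\label{Nhat}
\hat{\mathbf N}(r)=\begin{pmatrix}-B&0\\0&\gamma\end{pmatrix}+\sqrt B\begin{pmatrix}-2y&\lambda\\ \lambda&2h\end{pmatrix}(r-r_+)+\begin{pmatrix}1+\gamma&\Omega\\ \Omega&\Omega^2-\gamma\end{pmatrix}(r-r_+)^2 .
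\end{equation}
Here the middle matrix defines $y$, $\lambda$ and $h$. Now we invert the radial variable and set
\begin{equation}\label{M}
\mathbf M(v)=\frac{v^2}{B}\,\hat{\mathbf N}\Big(r_+-\frac{\sqrt B}{v}\Big)=\begin{pmatrix}1+\gamma+2yv-v^2&\Omega-\lambda v\\ \Omega-\lambda v&\Omega^2-\gamma-2hv+\gamma v^2/B\end{pmatrix}.
\end{equation}
Using $\det\mathbf A=-a\epsilon/\Xi$ and Eq. (\ref{res}), we obtain
\begin{equation}\label{Mids}
\mathbf M(v_i)=\frac{\mathbf A\mathbf e_i(\mathbf A\mathbf e_i)^T}{r_i^2},\qquad \det\mathbf M=-\frac\gamma B\prod(v-v_i),\qquad \mathrm{Res}(M_{11},M_{12})=\frac\gamma B\prod\Phi_i .
\end{equation}

Put $u=\sqrt{1+\gamma+y^2}$, so that $M_{11}=u^2-(v-y)^2$. Since $M_{11}(v_i)=\Phi_i^2<1$ and $v_i>0$, we must have $v_i=y+w_i$. The second relation in Eq. (\ref{Mids}) gives $M_{12}(y\mp u)^2=(\gamma/B)\omega_\pm^2$, and the third fixes the relative sign. Hence $M_{12}(y\mp u)=n\omega_\pm$ for a unique $n$ with $n^2=\gamma/B$. This $n$ satisfies $1-n^2=\epsilon\sigma/P>0$. Comparing the determinant with Eq. (\ref{quartic}), we find
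\begin{equation}\label{Mz}
\mathbf M(y-z)=\begin{pmatrix}u^2-z^2&n\ell(z)\\ n\ell(z)&n^2\kappa(z)\end{pmatrix}.
\end{equation}
At $z=y$ this gives the last two of Eqs. (\ref{state}). Its derivative at $z=y$ gives $\lambda=n\ell_1$ and $2h=n^2Z$.

It remains to translate the thermodynamic quantities. From $c^2=\epsilon\sigma/P$ we get $S=\pi c\sqrt B/\epsilon$. From Eq. (\ref{Nplus}) we get $\Delta_r'=\Xi\sigma\hat N_{22}'/a^2$, and hence $4\pi T=cZ$. For the free energy we use $\sum r_i=N_{11}'-N_{22}'$, together with the following forms of Eq. (\ref{thermo}):
\begin{align}
4\Xi M&=-N_{11}'-N_{22}',& 4\Xi TS&=N_{11}'+P'-a^2N_{22}',\nonumber\\
2\Xi J&=-aN_{12}',& 4\Xi\Phi_iQ_i&=r_i-N_{11}'+a\Omega N_{12}'-P/r_i .
\end{align}
The last one follows by expanding $q_i(q_i-a\Omega k_i)=(N_{11}-a\Omega N_{12})(r_+-r_i)$ about $r_+$. Adding up the terms,
\begin{equation}
4\Xi G=N_{11}'-2a\Omega N_{12}'+a^2N_{22}'=\frac\Xi\epsilon\big(\hat N_{11}'-2\Omega\hat N_{12}'+\hat N_{22}'\big)=-\frac{2\Xi\sqrt B\,\Gamma}{\epsilon}.
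\end{equation}
The formulas for $J$ and $Q_i$ follow by applying $\mathbf A^{-1}$ to $\hat{\mathbf N}'$ and to $\mathbf A\mathbf e_i=r_i(\Phi_i,n\hat k_i)^T$. The latter relation comes from Eqs. (\ref{Mids}) and (\ref{Mz}) when $\Phi_i\neq0$, and it extends to $\Phi_i=0$ by continuity.

\textit{From a state to a BH.} Take a state with $0<n^2<1$ and define $\mathbf M$ by Eq. (\ref{Mz}). Set $a^2=\gamma/(\epsilon+\gamma)$, $\sigma=\Xi c^2B/\epsilon^2$ and $r_i=\sqrt B/v_i$. Reversing the steps above gives a matrix $\mathbf N$, quadratic in $r-r_+$, with leading coefficient $\mathrm{diag}(1,-1)$. It takes the value (\ref{Nplus}) at $r_+$, and its determinant is $-\prod(r-r_++r_i)$.

Since $N_{11}(r_+)<0$, the entry $N_{11}$ has one root on each side of $r_+$. We call them $0$ and $2\mu$, which defines $r_+$ and $\mu$. The matrix $\mathbf M(v_i)$ is positive semi-definite, so $N_{11}(r_+-r_i)\geq0$. Therefore $r_i=r_++2\mu s_i^2$ with real $s_i$.

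The determinant now gives $N_{12}(2\mu)^2=16\mu^4\Pi_c^2$ and $N_{12}(0)^2=16\mu^4\Pi_s^2$. Changing the sign of $a$ reverses $N_{12}$. Thus there is exactly one choice of the signs of $a$ and $\Pi_s$ for which $N_{12}=-L$, and then $N_{22}=-K$ by Eq. (\ref{PK}). Equation (\ref{Nplus}) says that $r_+$ is a root of $\Delta_r$ with angular velocity $\Omega$. It is the largest root, because $\Delta_r=\Delta+P+a^2(1+K)$ is convex for $r>0$ and its derivative at $r_+$ is a positive multiple of $Z$.

By Eq. (\ref{Mids}), the potentials of this BH have the prescribed squares and the prescribed product. The only freedom left is to reverse an even number of the $\delta_i$, which reverses the corresponding $\Phi_i$. This freedom lets us match all four signs. The resulting BH is unique, since if two of the $\Phi_i$ vanish, then $\mathbf M(v_i)=0$ for both of them and their $\delta_i$ vanish as well.

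Finally, the case $a=0$ corresponds to $n=\gamma=\Omega=0$. Here $B=\sigma=P$, $u=\mu/\sqrt B$, $y=(\mu-r_+)/\sqrt B$ and $v_i=\sqrt B/r_i$. These relations can be inverted directly, and Eqs. (\ref{state}) and (\ref{dict}) follow from $\Phi_i=q_i/r_i$ and $\Delta(r_+)+P=0$.

\section*{Appendix B}

We show that $(S,J,Q_i)$ are local coordinates near any BH with subcritical potentials. By the first law and $T>0$, it is enough to show this for $(M,J,Q_i)$. Define
\begin{equation}
\hat\mu=\frac{\mu}{\sqrt\Xi},\qquad \hat a=\frac{a}{\sqrt\Xi},\qquad \alpha=\frac14\sum\cosh2\delta_i,\qquad C_\pm=\Pi_c\pm\Pi_s,\qquad \beta=\sum\frac1{\cosh2\delta_i}.
\end{equation}
Then $4Q_i=\hat\mu\sinh2\delta_i$, $J=\hat\mu\hat aC_-$ and $M=\hat\mu\alpha\sqrt{1+\hat a^2}$, so $(\hat\mu,J,Q_i)$ are coordinates. At fixed $Q_i$, the logarithmic derivatives of $\hat\mu\alpha$ and $\hat\mu C_-$ with respect to $\ln\hat\mu$ are $\beta/(4\alpha)$ and $\beta C_+/(2C_-)-1$. Using $4\alpha/\beta\geq1$, we get
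\begin{equation}\label{dM}
\frac{4\alpha}{\beta}\Big(\frac{\partial\ln M}{\partial\ln\hat\mu}\Big)_{J,Q_i}=1+a^2\Big(\frac{4\alpha}{\beta}-\frac{2\alpha C_+}{C_-}\Big)\geq1-a^2\Big(\frac{2\alpha C_+}{C_-}-1\Big).
\end{equation}
After reordering and an even number of sign changes, we may assume $\delta_1\geq\delta_2\geq\delta_3\geq|\delta_4|$. Put $d=\sum\delta_i$. We prove the two bounds
\begin{equation}\label{bounds}
|a|\cosh d\leq1,\qquad \frac{2\alpha C_+}{C_-}\leq1+\cosh^2d .
\end{equation}

For the first bound, let $a\neq0$. At the horizon, Eq. (\ref{Nplus}) gives
\begin{equation}
|a|\big(|L|+\sqrt P\big)=|\Omega|\sigma+|a|\sqrt{a^2+\epsilon\sigma}\leq|\Omega|\sigma+a^2+\tfrac12\epsilon\sigma\leq a^2+\sigma=-\Delta .
\end{equation}
Writing $r_+=2\mu/(1+\tau^2)$, this becomes
\begin{equation}
\frac{\tau^2}{|a|}\geq(1+\tau^2)\,|\Pi_c+\tau^2\Pi_s|+\Big|\prod_j(c_j+\mathrm i\tau s_j)\Big|\geq(1+\tau^2)(\Pi_c+\tau^2\Pi_s)-\mathrm{Re}\prod_j(c_j+\mathrm i\tau s_j)=\tau^2\cosh d .
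\end{equation}

For the second bound, note that $2\alpha=2+\sum s_i^2$. If $\delta_4<0$, then $C_+<C_-$ and $\sinh^2d\geq\sinh^2(\delta_1+\delta_2)\geq(s_1+s_2)^2\geq\sum s_i^2$, which suffices. If $\delta_4\geq0$, we use $\sinh^2(A+A')=\sinh^2A+\sinh^2A'+2\sinh A\sinh A'\cosh(A+A')$ to obtain
\begin{equation}
\sinh^2d-\sum s_i^2\geq2\sinh(\delta_1+\delta_2)\sinh(\delta_3+\delta_4)\cosh d\geq8\,\Pi_s\cosh d .
\end{equation}
Also, $C_-=\frac14\sum\cosh(d-2\delta_i)$ implies $2C_-\cosh d\geq\alpha$. Hence
\begin{equation}
\frac{2\alpha C_+}{C_-}=2\alpha+\frac{4\alpha\Pi_s}{C_-}\leq2+\sum s_i^2+8\,\Pi_s\cosh d\leq1+\cosh^2d .
\end{equation}

The bounds (\ref{bounds}) make the right side of Eq. (\ref{dM}) non-negative. The inequality in Eq. (\ref{dM}) is strict unless $a=0$ or all $\delta_i=0$, and in those cases the right side is $1$ or $1-a^2$. Therefore $\partial M/\partial\hat\mu>0$, as required.

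\end{document}
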